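\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathrm T}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\title{A short proof of the equality characterization for the
edge-localized Bollob\'as--Nikiforov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_1(G)\ge\lambda_2(G)$ be the two largest adjacency eigenvalues of a
non-complete graph $G$, and let $c_G(e)$ be the order of a largest clique
through an edge $e$. The edge-localized Bollob\'as--Nikiforov inequality,
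conjectured by Kannan, Kumar and Pragada and proved by Shaik, states that
$\lambda_1^2(G)+\lambda_2^2(G)\le 2\sum_{e\in E(G)}(1-1/c_G(e))$.
Zhang and Yuan recently determined all graphs for which it is an equality.
We give a short proof of their theorem. The main new step is to read off one
entry of the product of a copositive matrix and a completely positive matrix.
This replaces the case analysis of maximum cliques and their neighborhoods in
the original proof.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A graph $G$ on the vertex set
$\{1,\dots,n\}$ has $e(G)$ edges, clique number $\omega(G)$, adjacency matrix
$A$ and eigenvalues $\lambda_1(G)\ge\dots\ge\lambda_n(G)$. We write $\Phi(G)$
for the sum of the squares of the two largest positive eigenvalues, or of all
positive eigenvalues if there are fewer than two. If $G\ne K_n$, then
$\lambda_2(G)\ge0$ by interlacing, so $\Phi(G)=\lambda_1^2(G)+\lambda_2^2(G)$.
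For an edge $e$, let $c_G(e)$ be the order of a largest clique through $e$, and
put
\[
q_G(e)=1-\frac1{c_G(e)},\qquad R(G)=2\sum_{e\in E(G)}q_G(e).
\]
Let $W=(w_{ij})$ have entries $w_{ij}=1/q_G(ij)$ for $ij\in E(G)$ and
$w_{ij}=0$ otherwise. With $J$ the all-ones matrix, define
\[
H=H(G)=(h_{ij})=J-W .
\]
Thus $h_{ij}<0$ if $ij\in E(G)$, and $h_{ij}=1$ in all other cases, including
$i=j$.

The symbols $\langle X,Y\rangle$, $\|X\|_F$ and $X\circ Y$ stand for the trace
inner product, the Frobenius norm and the entrywise product. We write $\one$ for
the all-ones vector, $\one_U$ for the indicator vector of a set $U$, and
$\be_i=\one_{\{i\}}$. Also, $\by(U)=\sum_{i\in U}y_i$ and
$x^{\pm}=\max\{\pm x,0\}$. Inequalities between vectors or matrices are
entrywise. A symmetric matrix $B$ is \emph{copositive} if $\by^\T B\by\ge0$
whenever $\by\ge0$. A \emph{zero} of $B$ is a nonzero vector $\by\ge0$ with
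$\by^\T B\by=0$. A matrix is \emph{completely positive} if it is a finite sum of
matrices $\by\by^\T$ with $\by\ge0$.

Nikiforov's spectral Tur\'an theorem \cite{Nik} bounds $\lambda_1^2(G)$ by
$2(1-1/\omega(G))e(G)$. Bollob\'as and Nikiforov \cite{BN} conjectured that,
for $G\ne K_n$, the second eigenvalue can be included at no cost:
\begin{equation}\label{eq:BN}
\lambda_1^2(G)+\lambda_2^2(G)\le 2\Bigl(1-\frac1{\omega(G)}\Bigr)e(G).
\end{equation}
The triangle-free case is due to Lin, Ning and Wu \cite{LNW}, and the regular
case to S.~Zhang \cite{Zhang}. The full conjecture was proved in 2026 by
Coutinho, Liu, Spier, Tang and Zhang \cite{CLSTZ}.

Brada\v c \cite{Bradac} and Malec and Tompkins \cite{MT} showed that the local
parameters $c_G(e)$ can take the place of $\omega(G)$ in Tur\'an's theorem.
Liu and Ning did the same for Nikiforov's bound.

\begin{theorem}[\cite{LN}]\label{thm:LN}
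Every graph $G$ with an edge satisfies $\lambda_1^2(G)\le R(G)$. Equality holds
exactly when $G$, apart from isolated vertices, is a complete bipartite graph or
a regular complete multipartite graph.
\end{theorem}

Kannan, Kumar and Pragada \cite{KKP} conjectured the common strengthening of
Theorem~\ref{thm:LN} and \eqref{eq:BN}. Shaik proved it, also for weighted
graphs. We need only the unweighted form, which also follows from the
identity~\eqref{eq:defect} below.

\begin{theorem}[\cite{Shaik}]\label{thm:Shaik}
Every graph $G$ satisfies $\Phi(G)\le R(G)$.
\end{theorem}

C.~Zhang and Yuan \cite{ZY} determined the equality cases of
Theorem~\ref{thm:Shaik} and of \eqref{eq:BN}. Their results are
Theorem~\ref{thm:main} and Corollary~\ref{cor:BN} below, and the purpose of this
paper is to give a shorter proof. The outside results we use are
Theorems~\ref{thm:LN} and~\ref{thm:Shaik} and Lemmas~\ref{lem:CP}
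and~\ref{lem:LNW}. All four are also inputs to \cite{ZY}, and no result of
\cite{ZY} is assumed.

We keep the framework of \cite{ZY}, in which the two leading eigenvectors assign
a planar vector to each vertex. The longest part of that proof produces a
maximum clique on which \emph{all} these vectors agree, and then classifies the
other vertices by their neighbors in it. We show that \emph{two} equal vectors
suffice, by a short computation with a single matrix entry
(Lemma~\ref{lem:column}). This removes the need for
\cite[Lemmas~3.7 and~3.8, Claims~3.9--3.12]{ZY} and for the classification of
vertices. The argument does not require $G$ to be connected, so the
disconnected cases need no separate analysis either. The remaining steps are
shortened forms of steps in \cite{ZY} and are credited where they occur.

\section{Characterization of the equality cases}

We begin with a standard fact about copositive matrices; see, for example,
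\cite{Hil}.

\begin{lemma}\label{lem:zero}
Let $\by$ be a zero of a copositive matrix $B=(b_{ij})$, and let $S$ be its
support. Then $B\by\ge0$. If $i,j\in S$ satisfy $b_{ii}=b_{ij}=b_{jj}$, then
$b_{ik}=b_{jk}$ for all $k\in S$.
\end{lemma}

\begin{proof}
The vector $\by$ minimizes $\bx^\T B\bx$ over $\bx\ge0$, so the gradient
$2B\by$ is nonnegative. It is also a local minimizer among all real vectors
supported on $S$, so the principal submatrix $B[S]$ is positive semidefinite.
The quadratic form of $B[S]$ vanishes at $\be_i-\be_j$, so this vector lies in
the kernel of $B[S]$.
\end{proof}

The first assertion of the next lemma is the localized Motzkin--Straus
inequality \cite{Bradac,LN}, and the second is \cite[Lemma~3.3]{ZY}.
Lemma~\ref{lem:zero} yields both at once.

\begin{lemma}\label{lem:MS}
The matrix $H$ is copositive. If $\by$ is a zero of $H$, then its support
induces a complete $\ell$-partite graph for some $\ell\ge2$, every edge $e$ of
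this graph has $c_G(e)=\ell$, and $\by$ has the same sum on each part.
\end{lemma}

\begin{proof}
Let $\by$ minimize $\by^\T H\by$ subject to $\by\ge0$ and $\one^\T\by=1$. Let
$\mu$ be the minimum and $S$ the support of $\by$. Then $H-\mu J$ is copositive
and has $\by$ as a zero. By Lemma~\ref{lem:zero}, nonadjacent vertices of $S$
have the same neighbors in $S$. Hence $G[S]$ is complete multipartite, with
parts $S_1,\dots,S_\ell$ say. If $\ell=1$, then $\mu=1$. Otherwise
$c_G(e)\ge\ell$ for every edge $e$ of $G[S]$, and
\[
\mu=1-\by^\T W\by\ \ge\
1-\frac{\ell}{\ell-1}\Bigl(1-\sum_{a=1}^{\ell}\by(S_a)^2\Bigr)\ \ge\ 0
\]
by the Cauchy--Schwarz inequality. So $H$ is copositive. Any zero of $H$ is,
after scaling, a minimizer with $\mu=0$. For it, $\ell\ge2$ and both
inequalities above are equalities, which gives the remaining assertions.
\end{proof}

The following result of Coutinho, Liu, Spier, Tang and Zhang underlies the
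inequalities themselves. We state it as it is quoted in \cite[Lemma~2.2]{ZY}.

\begin{lemma}[\cite{CLSTZ}]\label{lem:CP}
Let $X=(x_{ij})$ be the Gram matrix of finitely many vectors in a closed
half-plane of $\mathbb R^2$ bounded by a line through the origin. Then the
following matrix is completely positive:
\[
M(X)=X\circ X+\sum_{i<j}(x_{ij}^-)^2(\be_i-\be_j)(\be_i-\be_j)^\T .
\]
\end{lemma}

The off-diagonal entries of $M(X)$ are $(x_{ij}^+)^2$, and the sum of all its
entries is $\|X\|_F^2$. If $X$ is indexed by $V(G)$, then Lemmas~\ref{lem:MS}
and~\ref{lem:CP} therefore give Shaik's inequality \cite{Shaik}
\begin{equation}\label{eq:gram}
\langle H,M(X)\rangle
=\|X\|_F^2-2\sum_{ij\in E(G)}\frac{(x_{ij}^+)^2}{q_G(ij)}\ \ge\ 0 .
\end{equation}
In particular,
\begin{equation}\label{eq:gram2}
\langle H,X\circ X\rangle\ge0
\qquad\text{if $x_{ij}\ge0$ for all $ij\in E(G)$.}
\end{equation}

A \emph{blow-up} of a graph arises by turning each vertex into a nonempty
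independent set and each edge into a complete bipartite graph. We write
$\widetilde G$ for $G$ with its isolated vertices removed, and $P_k$ for the
path on $k$ vertices.

\begin{lemma}[\cite{LNW}]\label{lem:LNW}
A triangle-free graph $G$ with at least three vertices and at least one edge
satisfies $\lambda_1^2(G)+\lambda_2^2(G)=e(G)$ if and only if $\widetilde G$ is
a blow-up of $P_2$, $2P_2$, $P_4$ or $P_5$.
\end{lemma}

Graphs with triangles are handled by the next theorem, which we prove in
Section~\ref{sec:proof}.

\begin{theorem}\label{thm:key}
If $r=\omega(G)\ge3$ and $\Phi(G)=R(G)$, then some component of $G$ is a regular
complete $r$-partite graph.
\end{theorem}

The characterization follows quickly. Let $K_r(t)$ denote the complete
$r$-partite graph with parts of size $t\ge1$.

\begin{theorem}[Zhang and Yuan \cite{ZY}]\label{thm:main}
Let $G\ne K_n$ be a graph of order $n$ with at least one edge. Then
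$\lambda_1^2(G)+\lambda_2^2(G)=R(G)$ if and only if $\widetilde G$ is one of the
following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a blow-up of $P_2$, $2P_2$, $P_4$ or $P_5$;
\item $K_r(t)$ with $r\ge3$;
\item $K_r(t)\mathbin{\dot\cup}K_{a,b}$ with $r\ge3$ and $a,b\ge1$;
\item $K_{r_1}(t_1)\mathbin{\dot\cup}K_{r_2}(t_2)$ with $r_1,r_2\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equation in question is $\Phi(G)=R(G)$. If $G$ is triangle-free, then
$R(G)=e(G)$ and $n\ge3$, so Lemma~\ref{lem:LNW} shows that equality holds
precisely in case (i). Suppose now that $G$ contains a triangle.

Each of $K_r(t)$ and $K_{a,b}$ has exactly one positive eigenvalue, namely
$(r-1)t$ and $\sqrt{ab}$, and its square is the value of $R$ on that graph.
Since $R$ is additive over components, equality holds in cases (ii)--(iv).

Conversely, let $\Phi(G)=R(G)$. By Theorem~\ref{thm:key}, we can write
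$G=F\mathbin{\dot\cup}G'$ with $F=K_r(t)$ and $r\ge3$. If $G'$ has no edges,
then (ii) holds. Otherwise Theorem~\ref{thm:Shaik} gives
\[
R(G)=\Phi(G)\le\Phi(F)+\Phi(G')\le R(F)+R(G')=R(G).
\]
The first inequality would be strict if $G'$ had two positive eigenvalues.
Hence $\lambda_1^2(G')=\Phi(G')=R(G')$, and Theorem~\ref{thm:LN} gives (iii)
or~(iv).
\end{proof}

\begin{corollary}[Zhang and Yuan \cite{ZY}]\label{cor:BN}
A graph $G\ne K_n$ with at least one edge attains equality in \eqref{eq:BN} if
and only if it is of type \textup{(i)}, of type \textup{(ii)}, or of type
\textup{(iv)} with $r_1=r_2$.
\end{corollary}

\begin{proof}
We have $\Phi(G)\le R(G)\le2(1-1/\omega(G))e(G)$. The second inequality is an
equality exactly when $c_G(e)=\omega(G)$ for all edges $e$. Among the graphs of
Theorem~\ref{thm:main}, those listed are the ones with this property.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

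Let $G$ be as in Theorem~\ref{thm:key}, and put $q=1-1/r$. Choose orthonormal
eigenvectors $\mathbf f\ge0$ and $\mathbf g$ for $\lambda_1=\lambda_1(G)$ and
$\lambda_2=\lambda_2(G)$, and set
\[
P=(p_{ij})=\lambda_1\mathbf f\mathbf f^\T+\lambda_2^+\mathbf g\mathbf g^\T,
\qquad M=M(P),\qquad K=(k_{ij})=H\circ P\circ P .
\]
Then $P$ is the Gram matrix of the vectors
$\bz_i=\bigl(\sqrt{\lambda_1}\,f_i,\sqrt{\lambda_2^+}\,g_i\bigr)^\T$, which lie
in the closed right half-plane. Moreover,
\[
AP=P^2,\qquad \langle A,P\rangle=\|P\|_F^2=\Phi(G).
\]

We first record what equality says about these matrices. The same facts are
obtained in \cite{ZY}; here we get them by completing a square.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p_{ij}=q_G(ij)$ for every $ij\in E(G)$.
\item $M=\sum_{\by\in\mathcal Y}\by\by^\T$ for a finite family $\mathcal Y$ of
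zeros of $H$.
\item $K$ is copositive and $K\one=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Phi(G)=2\langle A,P\rangle-\|P\|_F^2$, the identity in \eqref{eq:gram}
gives
\begin{equation}\label{eq:defect}
R(G)-\Phi(G)=\langle H,M\rangle+
2\sum_{ij\in E(G)}
\biggl(\frac{\bigl(q_G(ij)-p_{ij}^+\bigr)^2}{q_G(ij)}+2p_{ij}^-\biggr).
\end{equation}
All terms on the right are nonnegative, so they all vanish. This proves (a) and
shows that $\langle H,M\rangle=0$. By Lemma~\ref{lem:CP}, $M$ is a sum of
matrices $\by\by^\T$ with $0\ne\by\ge0$. The corresponding numbers
$\by^\T H\by$ are nonnegative and sum to $0$, which proves (b).

For $\bx\ge0$, inequality \eqref{eq:gram2} for the vectors $\sqrt{x_i}\,\bz_i$
reads $\bx^\T K\bx\ge0$. Finally, (a) gives $K=P\circ P-A\circ P$, so
$(K\one)_i=(P^2-AP)_{ii}=0$.
\end{proof}

Next we find two adjacent vertices with the same vector. For $r=3$ we follow the
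idea of \cite[Lemmas~3.2 and~3.4]{ZY}: locate a balanced complete tripartite
subgraph and delete one of its parts.

\begin{lemma}\label{lem:pair}
There is an edge $uv$ with $c_G(uv)=r$ and $\bz_u=\bz_v$.
\end{lemma}

\begin{proof}
Suppose not, and let $\{1,\dots,r\}$ be a clique. Then $\bz_1,\dots,\bz_r$ are
distinct, and their pairwise inner products equal $q$. No two of them are
parallel, since they have the same nonzero inner product with a third. So a
vector of $\mathbb R^2$ is determined by its inner products with any two of
them. For $r\ge4$ this gives $\bz_3=\bz_4$. Hence $r=3$ and $q=2/3$.

Take a linear relation $\sum_{i=1}^3\alpha_i\bz_i=0$ with all $\alpha_i\ne0$.
Squaring it gives
\[
q(\alpha_1+\alpha_2+\alpha_3)^2+
\sum_{i=1}^3\alpha_i^2\bigl(\|\bz_i\|^2-q\bigr)=0 .
\]
If all three squared norms were at least $q$, they would all equal $q$, and then
$\|\bz_1-\bz_2\|^2=0$. So we may assume that $\|\bz_1\|^2<2/3$.

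For $i\in\{1,2,3\}$, let $U_i$ be the set of common neighbors of the two
vertices in $\{1,2,3\}\setminus\{i\}$. It contains $i$, and it is independent
because $r=3$. Every $j\in U_i$ has $\bz_j=\bz_i$ by the first paragraph. Thus
the three sets are disjoint, and $k_{ii}=k_{ij}=k_{jj}$ for $j\in U_i$. As
$\one$ is a zero of $K$, Lemma~\ref{lem:zero} shows that rows $i$ and $j$ of $K$
are equal. The negative entries of $K$ are exactly those on edges, so $i$ and
$j$ have the same neighbors. Consequently:
\begin{itemize}
\item[$(*)$] any two vertices taken from two different sets $U_i$ are adjacent,
and their common neighborhood is the third set.
\end{itemize}

Suppose that the support of some $\by\in\mathcal Y$ meets two of the sets. It
then contains an edge $e$ with $c_G(e)=3$, so it induces a complete tripartite
graph by Lemma~\ref{lem:MS}. By $(*)$, the part avoiding $e$ lies in the third
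set, and then the other two parts lie in the first two sets, one in each. Hence
$\by(U_1)=\by(U_2)=\by(U_3)$. It follows that, for every $\by\in\mathcal Y$, the
product $\by(U_a)\by(U_b)$ is the same for all $a\ne b$. The same is therefore
true of
\[
\sum_{\by\in\mathcal Y}\by(U_a)\by(U_b)=\one_{U_a}^\T M\one_{U_b}
=\tfrac49|U_a||U_b| .
\]
So $U_1,U_2,U_3$ have a common size $t$.

Let $V'=V(G)\setminus U_1$, $G'=G[V']$ and $P'=P[V']$. Since $K\one=0$, we have
\[
\one_{V'}^\T K\one_{V'}=\one_{U_1}^\T K\one_{U_1}=t^2\|\bz_1\|^4 .
\]
Passing from $G$ to $G'$ increases no local clique number, so it increases no
entry of $H$. By $(*)$, on each of the $t^2$ edges between $U_2$ and $U_3$ the
local clique number falls from $3$ to $2$, and the entry of $H$ falls by $1/2$.
Applying \eqref{eq:gram2} to $G'$ and $P'$, we get
\[
0\le\langle H(G'),P'\circ P'\rangle
\le\one_{V'}^\T K\one_{V'}-2t^2\cdot\tfrac12\cdot\tfrac49
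=t^2\bigl(\|\bz_1\|^4-\tfrac49\bigr)<0,
\]
a contradiction.
\end{proof}

Fix an edge $uv$ as in Lemma~\ref{lem:pair}. Columns $u$ and $v$ of $P$ are then
equal, and $p_{vv}=p_{uv}=q$. The next lemma is the main new step.

\begin{lemma}\label{lem:column}
For every vertex $j$, we have $p_{vj}\in\{0,q\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zero}, $H\by\ge0$ for each $\by\in\mathcal Y$. Hence
\[
HM=\sum_{\by\in\mathcal Y}(H\by)\by^\T\ge0 .
\]
Let $D=\{j:p_{vj}<0\}$. By the definition of $M$,
\[
M\be_v=(P\circ P)\be_v+\sum_{j\in D}p_{vj}^2(\be_v-\be_j).
\]
If $j\in D$, then $p_{uj}=p_{vj}<0$, so $j$ is not adjacent to $u$ and
$h_{uj}=1$. Also $\sum_jh_{uj}p_{vj}^2=\sum_jh_{uj}p_{uj}^2=(K\one)_u=0$.
Therefore
\[
0\le(HM)_{uv}=\sum_{j\in D}p_{vj}^2\,(h_{uv}-1)=-w_{uv}\sum_{j\in D}p_{vj}^2 ,
\]
and $D$ is empty. Columns $u$ and $v$ of $M$ thus agree with those of
$P\circ P$, and so with each other. This gives
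\[
\sum_{\by\in\mathcal Y}(y_u-y_v)^2=(\be_u-\be_v)^\T M(\be_u-\be_v)=0 ,
\]
so $y_u=y_v$ for all $\by\in\mathcal Y$.

Now let $p_{vj}>0$. Then $M_{vj}>0$, so the support of some $\by\in\mathcal Y$
contains $v$ and $j$, and hence also $u$. By Lemma~\ref{lem:MS}, this support
induces a complete multipartite graph all of whose edges $e$ satisfy
$c_G(e)=c_G(uv)=r$. As $u$ and $v$ lie in different parts, such an edge joins
$j$ to $u$ or to $v$. Lemma~\ref{lem:basic}(a) now gives $p_{vj}=p_{uj}=q$.
\end{proof}

It remains to show that the support of this column is the required component.
This last count adapts the closing computation of \cite{ZY}.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By Lemma~\ref{lem:column}, $P\be_v=q\one_S$ for a set $S$ containing $u$ and
$v$. Column $v$ of the identity $AP=P^2$ gives $A\one_S=P\one_S$. Put
$\bs=\sum_{j\in S}\bz_j$, so that $\bz_v^\T\bs=q|S|$, while $\|\bz_v\|^2=q$.
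Using in turn the Cauchy--Schwarz inequality, the bound $A\le qW$ and the
copositivity of $H$, we obtain
\[
q|S|^2\le\|\bs\|^2=\one_S^\T P\one_S=\one_S^\T A\one_S
\le q\,\one_S^\T W\one_S\le q|S|^2 .
\]
So all three inequalities are equalities. Equality in the last one says that
$\one_S$ is a zero of $H$. By Lemma~\ref{lem:MS}, $G[S]$ is then a complete
multipartite graph with $c_G(uv)=r$ parts of equal size. Equality in the first
one gives $\bs=|S|\bz_v$, and hence
\[
A\one_S=P\one_S=|S|\,P\be_v=q|S|\,\one_S .
\]
Thus no vertex outside $S$ has a neighbor in $S$, and $G[S]$ is a component
of~$G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN}
B.~Bollob\'as and V.~Nikiforov, Cliques and the spectral radius,
\emph{J. Combin. Theory Ser. B} 97 (2007), 859--865.

\bibitem{Bradac}
D.~Brada\v c, A generalization of Tur\'an's theorem, preprint, 2022.

\bibitem{CLSTZ}
Coutinho, Liu, Spier, Tang and Zhang, proof of the Bollob\'as--Nikiforov
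conjecture, 2026; cited here as reported in \cite{ZY}.

\bibitem{Hil}
R.~Hildebrand, Minimal zeros of copositive matrices, arXiv:1401.0134.

\bibitem{KKP}
M.~R. Kannan, H.~Kumar and S.~Pragada, Localization of spectral Tur\'an-type
theorems, arXiv:2512.01409.

\bibitem{LNW}
H.~Lin, B.~Ning and B.~Wu, Eigenvalues and triangles in graphs,
\emph{Combin. Probab. Comput.} 30 (2021), 258--270.

\bibitem{LN}
L.~Liu and B.~Ning, Variants of spectral Tur\'an theorems and eigenvectors of
graphs, arXiv:2312.16138.

\bibitem{MT}
D.~Malec and C.~Tompkins, Localized versions of extremal problems,
\emph{European J. Combin.} 112 (2023), 103715.

\bibitem{Nik}
V.~Nikiforov, Some inequalities for the largest eigenvalue of a graph,
\emph{Combin. Probab. Comput.} 11 (2002), 179--189.

\bibitem{Shaik}
Shaik, proof of the edge-localized Bollob\'as--Nikiforov inequality, 2026;
cited here as reported in \cite{ZY}.

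\bibitem{ZY}
C.~Zhang and X.~Yuan, A characterization of equality in the edge-localized
Bollob\'as--Nikiforov inequality, arXiv:2610.36912.

\bibitem{Zhang}
S.~Zhang, On the first two eigenvalues of regular graphs,
\emph{Linear Algebra Appl.} 686 (2024), 102--110.

\end{thebibliography}

\end{document}
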